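# A direct construction of the dimension over strongly semihereditary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaš proved that every strongly semihereditary ring with a positive definite involution has a centre-valued dimension in the sense of Lück. We give a short proof from elementary facts about essential submodules. It uses no ring of quotients, Baer \*-ring theory, cancellation theorem or type decomposition, and it quotes no existing dimension function. The involution is not needed.

## 1. The theorem

Rings have an identity, modules are right modules unless stated otherwise, and "f.g." means finitely generated. We write $K\le_e M$ if $K$ is an essential submodule of $M$. The submodule $Z(M)$ consists of the elements with essential annihilator. The module $M$ is *singular* if $Z(M)=M$ and *nonsingular* if $Z(M)=0$.

As in [V2], a ring $R$ is *right strongly semihereditary* if $R_R$ is nonsingular and every f.g. nonsingular module is projective. It is *strongly semihereditary* if this holds on both sides. For a ring with an involution, either side implies the other.

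For $K\le M$, let $\operatorname{cl}(K)/K$ be the largest submodule $N$ of $M/K$ with $\operatorname{Hom}(N,R)=0$. This is the closure $\operatorname{cl}_{\mathbf b}$ of [V2].

Let $\mathbb B$ be the Boolean algebra of central idempotents of $R$, and let $X$ be its Stone space. We identify $c\in\mathbb B$ with a clopen subset of $X$ and with the indicator function of that subset. Let $C_+(X)$ be the set of continuous functions $X\to[0,\infty)$. Suprema are taken in this ordered set, not pointwise. An unbounded family has supremum $\infty$, a new largest element that absorbs addition.

**Theorem.** *Let $R$ be a strongly semihereditary ring.*

**(I)** *The algebra $\mathbb B$ is complete, so $X$ is Stonian. There is a unique map $d$ from f.g. projective modules to $C_+(X)$ such that:*

- **(L0)** *$d(cR)=c$ for all $c\in\mathbb B$.*
- **(L1)** *$d$ is invariant under isomorphism, and $d(P\oplus P')=d(P)+d(P')$.*
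- **(L2)** *For every submodule $K$ of a f.g. projective module $P$, the closure $\operatorname{cl}(K)$ is a direct summand of $P$, and*
$$d(\operatorname{cl}K)=\sup\{d(P'):P'\le K\text{ f.g. projective}\}.$$

*Moreover, $d(P)=0$ only if $P=0$.*

**(II)** *The formula*
$$\dim M=\sup\{d(P):P\le M\text{ f.g. projective}\}\in C_+(X)\cup\{\infty\}$$
*gives the unique extension of $d$ to all modules with the following properties:*

- *Additivity: $\dim$ is additive on short exact sequences.*
- *Cofinality: $\dim\bigcup_iM_i=\sup_i\dim M_i$ for directed unions.*
- *Continuity: $\dim K=\dim\operatorname{cl}(K)$ for every submodule $K$ of a f.g. module.*

*For f.g. $M$, the module $M/\operatorname{cl}(0)$ is projective, $\dim\operatorname{cl}(0)=0$, and $\dim M=d(M/\operatorname{cl}(0))$.*

### Previous work

Lück [L] constructed a real-valued dimension for modules over a finite von Neumann algebra, and isolated (L1) and (L2). Vaš treated a class of Baer \*-rings in [V1]. Her main theorem in [V2, Theorem 6.1] states that a strongly semihereditary ring with a positive definite involution "has dimension for $\overset{a}{\sim}$", where $\overset{a}{\sim}$ is algebraic equivalence of idempotents. This means that the centre-valued function associated with $\overset{a}{\sim}$ satisfies (L1) and (L2). Section 6 checks that her function is our $d$, so the theorem above contains hers.

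Her proof has four stages.

1. Extend the involution to the maximal ring of quotients $Q$, using perfect and symmetric localization.
2. Verify Kaplansky's axioms for the Baer \*-rings $M_n(Q)$. This uses the comparability theorem of Maeda and Holland [MH] and the direct finiteness of two-sided self-injective regular rings (see [U], [G2]).
3. Invoke Berberian's dimension function [B, Chapter 6], whose construction rests on type decomposition and simple projections.
4. Transfer this function to $R$ and invoke Lück's extension theorem.

I know of no later proof. The shortest alternative I can assemble from the literature also passes to $Q$ and proves it self-injective on both sides. It then applies Utumi's finiteness theorem [U] and the dimension theory of nonsingular injective modules ([GB], [G2, Chapters 9–11], [GW]), and ends with stage 4. That route also avoids the involution, but it replaces one substantial structure theory by another. The same theory is still the source for the centre-valued dimension in current work, such as [TW, §2].

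### What is new

The contribution is a proof that needs neither structure theory. We work over $R$ itself, with the relation "an essential submodule of $A$ embeds in $B$". Two short arguments replace the deep inputs.

- Finiteness, for all $R^n$ at once, follows from the duality between a f.g. projective module and its dual (Lemma 2).
- One packing lemma (Lemma 6) gives both faithfulness and (L2). It compares complements by subtracting real numbers, so no cancellation theorem for modules is needed.

Several ideas are classical. The ratio formula for $d$ adapts the relative dimension of Goodearl and Boyle [GB]. Lemmas 3 and 4 adapt the usual maximality proof of comparability, using orthogonal modules as in [DZ]. Lemma 2 is modelled on von Neumann's argument that a continuous geometry has no infinite independent sequence of nonzero perspective elements [N]. Lemma 6 is an exhaustion argument in the same tradition. The formula in (II) is Lück's. All of these steps are proved in full below.

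## 2. Preliminaries

The proof of the theorem quotes only the following textbook facts. See [G1, Chapter 1] for the first three and [S] for the last.

- Being essential is transitive and is preserved by finite intersections, preimages and arbitrary direct sums. By Zorn's lemma, every $K\le M$ has a *complement* $C$, for which $K\oplus C\le_eM$. Likewise, every module has an essential submodule that is a direct sum of cyclic modules.
- Homomorphisms $M\to N$ carry $Z(M)$ into $Z(N)$. If $M$ is nonsingular, then $K\le_eM$ if and only if $M/K$ is singular.
- If $R_R$ is nonsingular, then $M/Z(M)$ is nonsingular for every $M$.
- If $\mathbb B$ is complete, every bounded family in $C_+(X)$ has a supremum.

From now on $R$ is strongly semihereditary. Put $M^\vee=\operatorname{Hom}(M,R)$. For $K\le M$, define $K^\perp\le M^\vee$ and $\overline K\le M$ by
$$K^\perp=\{f\in M^\vee:f(K)=0\},\qquad \overline K/K=Z(M/K).$$

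**Lemma 1.** *Let $M$ be a f.g. right or left module and let $K\le M$. Then $M/\overline K$ is projective, $\overline K$ is a direct summand of $M$, and*
$$\overline K=\operatorname{cl}(K)=\bigcap_{f\in K^\perp}\ker f.$$
*If $M$ is projective, then $K\le_e\overline K$, and $K\le_eM$ if and only if $K^\perp=0$.*

*Proof.* The module $M/\overline K$ is f.g. and nonsingular, hence projective. Every homomorphism from the singular module $\overline K/K$ to $R$ is zero, while homomorphisms to $R$ separate the points of $M/\overline K$. This gives both equalities.

If $M$ is projective, it is nonsingular, so $K\le_e\overline K$. Both $K\le_eM$ and $K^\perp=0$ then say that the summand $\overline K$ equals $M$. ∎

## 3. Finiteness and comparability

**In Sections 3 and 4, the letters $A$ and $B$ denote nonsingular modules.**

Write $A\lesssim B$ if some essential submodule of $A$ embeds in $B$. This relation is transitive, because preimages of essential submodules are essential. It is preserved by arbitrary direct sums and by multiplication by any $c\in\mathbb B$. If $A\le_eB$, then $A\lesssim B\lesssim A$.

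**Lemma 2 (finiteness).** *Let $P$ be f.g. projective. If $A^{(\mathbb N)}\lesssim P$, or if $P\oplus A\lesssim P$, then $A=0$.*

*Proof.* Suppose that $S=\bigoplus_{i\ge0}A_i\lesssim P$, where each $A_i$ is a copy of $A$. Identify some $E\le_eS$ with a submodule of $P$. Replacing $P$ by $\overline E$, we may also assume $E\le_eP$. Let $\sigma:S\to A$ add the coordinates, and put
$$D=E\cap\ker\sigma,\qquad T_n=E\cap\bigoplus_{i\ge n}A_i,\qquad L=\bigcup_nT_n^\perp\le P^\vee .$$
The union is increasing, so $L$ is a submodule of the f.g. projective left module $P^\vee$. We identify $P^{\vee\vee}$ with $P$.

The module $E/T_n$ embeds in $A^n$, so it is nonsingular and $E\cap\overline{T_n}=T_n$. Thus $L^\perp=\bigcap_n\overline{T_n}$ meets $E$ in $\bigcap_nT_n=0$. Hence $L^\perp=0$, and Lemma 1 for left modules gives $L\le_eP^\vee$.

For each $n$ we have $S=\ker\sigma\oplus A_n$. So $D\oplus(E\cap A_n)$ is essential in $S$, hence in $E$, hence in $P$. It is contained in $D+T_n$, so $D^\perp\cap T_n^\perp=0$. Therefore $D^\perp\cap L=0$, which forces $D^\perp=0$ and $D\le_eP$. But $D$ meets $E\cap A_0$ trivially. Thus $E\cap A_0=0$, and $A=0$.

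Now suppose $P\oplus A\lesssim P$. If $N\le P$ and $P\lesssim N$, then $P\oplus A\lesssim N$. So $N$ contains a direct sum $N'\oplus A'$ with $P\lesssim N'$ and $A\lesssim A'$. Start with $N=P$ and repeat inside $N'$. The successive modules $A'$ are independent, so $A^{(\mathbb N)}\lesssim P$ and the first case applies. ∎

Call $A$ and $B$ *orthogonal*, written $A\perp B$, if no nonzero module embeds in both.

**Lemma 3.** *For every $B$ there is $c\in\mathbb B$ such that $B(1-c)=0$ and $Ac=0$ for all $A\perp B$. Consequently $\mathbb B$ is complete.*

*Proof.* We use two observations.

(i) If $A\perp B$, then $\operatorname{Hom}(A,B)=0$. Indeed, for $f:A\to B$ and $a\in A$, the module $f(aR)$ is projective, so it embeds in $aR$.

(ii) If $A\perp B$ and $A'\perp B$, then $A\oplus A'\perp B$. Indeed, a submodule of $A\oplus A'$ either meets $A$ nontrivially or embeds in $A'$.

By Zorn's lemma, choose a right ideal $I$ maximal subject to $I\perp B$. Its essential extension $\overline I$ is also orthogonal to $B$. Hence $I=\overline I$, and $R=I\oplus J$ with $J=cR$ and $I=(1-c)R$ for an idempotent $c$.

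By (ii) and maximality, no nonzero submodule of $J$ is orthogonal to $B$. Thus $J\perp A$ whenever $A\perp B$, and in particular $J\perp I$. Since $\operatorname{Hom}(eR,M)\cong Me$ for any idempotent $e$, observation (i) gives
$$cR(1-c)=(1-c)Rc=0,\qquad B(1-c)=0,\qquad Ac=0.$$
The first equalities say that $c$ is central.

Given a family $(c_i)$ in $\mathbb B$, apply this to $B=\bigoplus_ic_iR$. The resulting $c$ is an upper bound for the family. If $e$ is any upper bound, then $(1-e)R\perp B$, so $c\le e$. ∎

**Lemma 4 (comparability).** *For any $A$ and $B$ there is $c\in\mathbb B$ with $Ac\lesssim Bc$ and $B(1-c)\lesssim A(1-c)$.*

*Proof.* By Zorn's lemma, choose a maximal isomorphism $A_0\to B_0$ between submodules of $A$ and $B$. Choose complements, so that
$$A_0\oplus A'\le_eA,\qquad B_0\oplus B'\le_eB.$$
By maximality, $A'\perp B'$. Lemma 3 gives $c$ with $A'c=0$ and $B'(1-c)=0$. Then $A_0c\le_eAc$ and $B_0(1-c)\le_eB(1-c)$, which proves the claim. ∎

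## 4. The dimension

For $x\in X$, write $A\le_xB$ if $Ac\lesssim Bc$ for some clopen neighbourhood $c$ of $x$. The same then holds for every smaller $c$. So $\le_x$ is transitive and is preserved by finite direct sums.

By Lemma 4, any two nonsingular modules are comparable under $\le_x$. Also,
$$R^m\le_xR^n\ \Longrightarrow\ m\le n.$$
Otherwise $(cR)^n\oplus cR\lesssim(cR)^n$ for some $c\ne0$, contrary to Lemma 2.

Let $\mathcal S$ be the class of nonsingular modules $A$ with $A\lesssim R^m$ for some $m$. It contains the f.g. projective modules and is closed under submodules and finite direct sums. For $A\in\mathcal S$, define
$$\boxed{\,d(A)(x)=\inf\{m/n:\ m\ge0,\ n\ge1,\ A^n\le_xR^m\}.\,}$$
Then
$$A^n\le_xR^m\ \Rightarrow\ d(A)(x)\le m/n,\qquad R^m\le_xA^n\ \Rightarrow\ d(A)(x)\ge m/n. \tag{1}$$
The first implication is the definition. For the second, suppose also that $A^{n'}\le_xR^{m'}$. Then $R^{mn'}\le_xA^{nn'}\le_xR^{m'n}$, so $m/n\le m'/n'$.

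Since $A^n$ and $R^m$ are comparable, (1) gives
$$d(A)(x)<m/n\ \Rightarrow\ A^n\le_xR^m,\qquad d(A)(x)>m/n\ \Rightarrow\ R^m\le_xA^n. \tag{2}$$

Below, an inequality holds "on $c$" if it holds at every point of $c$.

**Lemma 5.** *Let $A,B\in\mathcal S$ and $c\in\mathbb B$.*

(a) *$d(A)\in C_+(X)$, $d(R)=1$, and $d(A\oplus B)=d(A)+d(B)$.*

(b) *$d(Ac)=c\,d(A)$, and $A\lesssim B$ implies $d(A)\le d(B)$. In particular, $d$ is unchanged on passing to an isomorphic module or an essential submodule.*

(c) *If $d(A)<d(B)$ on $c$, then $Ac\lesssim B$.*

*Proof.* (a) If $d(A)(x)<m/n$, then (2) gives $A^n\le_yR^m$ for $y=x$, and hence for all $y$ near $x$. By (1), $d(A)\le m/n$ near $x$. The same argument applies to lower bounds, so $d(A)$ is continuous. Also $d(R)=1$ by (1).

If $d(A)(x)<m/n$ and $d(B)(x)<m'/n$, then $(A\oplus B)^n\le_xR^{m+m'}$ by (2). By (1), it follows that $d(A\oplus B)\le d(A)+d(B)$. Lower bounds give the reverse inequality in the same way. When one of the two values is $0$, use the numerator $0$ for it.

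(b) By definition, $A\le_xB$ implies $d(A)(x)\le d(B)(x)$. For $x$ in $c$ we have $A\le_xAc\le_xA$, and for $x$ outside $c$ we have $Ac\le_x0$.

(c) By Lemma 4, choose $e\in\mathbb B$ with $Ae\lesssim Be$ and $B(1-e)\lesssim A(1-e)$. Then $d(B)\le d(A)$ on $1-e$, so $c\le e$. ∎

**Lemma 6 (packing).** *Let $B\in\mathcal S$ and $c\in\mathbb B$, and let $(A_i)_{i<\lambda}$ be a family indexed by an ordinal. Suppose that for every $\alpha<\lambda$,*
$$\bigoplus_{i\le\alpha}A_i\in\mathcal S\qquad\text{and}\qquad d\Big(\bigoplus_{i\le\alpha}A_i\Big)<d(B)\ \text{ on }c.$$
*Then $\bigoplus_{i<\lambda}A_ic\lesssim B$.*

*Proof.* We recursively choose independent submodules $B_i\le B$, with $B_i$ isomorphic to an essential submodule of $A_ic$. Suppose this is done for $i<\alpha$, and let $C$ be a complement of $\bigoplus_{i<\alpha}B_i$ in $B$. By Lemma 5(a) and (b),
$$d(C)=d(B)-d\Big(\bigoplus_{i<\alpha}A_i\Big)>d(A_\alpha)\quad\text{on }c.$$
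By Lemma 5(c), we can choose $B_\alpha$ inside $C$. At the end, $\bigoplus_{i<\lambda}B_i\le B$ is isomorphic to an essential submodule of $\bigoplus_{i<\lambda}A_ic$. ∎

**Lemma 7.** *Let $A\in\mathcal S$.*

(a) *If $d(A)=0$, then $A=0$.*

(b) *$d(A)=\sup\{d(P):P\le A\text{ f.g. projective}\}$.*

*Proof.* (a) Lemma 6, with $c=1$, gives $A^{(\mathbb N)}\lesssim R$. Now apply Lemma 2.

(b) Choose an essential submodule $\bigoplus_{i<\lambda}A_i$ of $A$ with every $A_i$ cyclic, and hence projective. For $\alpha\le\lambda$, put
$$S_\alpha=\bigoplus_{i<\alpha}A_i,\qquad g_\alpha=\sup_{F\subseteq\alpha\text{ finite}}d\Big(\bigoplus_{i\in F}A_i\Big)\le d(S_\alpha).$$
Since $d$ is monotone and $d(A)=d(S_\lambda)$, it suffices to show that $g_\alpha=d(S_\alpha)$ for all $\alpha$. We use induction. Both sides vanish at $0$, and both increase by $d(A_\alpha)$ from $\alpha$ to $\alpha+1$.

Let $\alpha$ be a limit ordinal, and suppose $g_\alpha\ne d(S_\alpha)$. Both functions are continuous, so there are $c\ne0$ and a fraction $m/n$ with
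$$g_\alpha<m/n<d(S_\alpha)\quad\text{on }c.$$
For $\beta<\alpha$, the induction hypothesis gives $d(S_{\beta+1}^{\,n})=ng_{\beta+1}\le ng_\alpha<m$ on $c$. Lemma 6, applied to $(A_i^n)_{i<\alpha}$ and $B=R^m$, yields $S_\alpha^{\,n}c\lesssim R^m$. Thus $d(S_\alpha)\le m/n$ on $c$, a contradiction. ∎

## 5. Proof of the theorem

**Existence in (I).** Lemma 3 shows that $\mathbb B$ is complete. Lemma 5 gives (L0) and (L1), and Lemma 7(a) gives faithfulness. By Lemma 1, $\operatorname{cl}(K)$ is a summand in which $K$ is essential. So $d(\operatorname{cl}K)=d(K)$, and Lemma 7(b) gives (L2).

**Uniqueness in (I).** Let $d'$ satisfy (L0)–(L2). If $P\lesssim P'$, choose $K\le_eP$ isomorphic to some $K'\le P'$. Applying (L2) to $K$ and to $K'$ gives $d'(P)=d'(\operatorname{cl}K')\le d'(P')$.

If $P$ is a summand of $R^m$, then $d'(Pc)\le mc$ and $d'(P(1-c))\le m(1-c)$. Hence $d'(Pc)=c\,d'(P)$. It follows that $P\le_xP'$ implies $d'(P)(x)\le d'(P')(x)$. Since $d'(R^m)=m$, the implications (2) force $d'=d$.

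**Existence in (II).** By Lemma 7(b), $\dim$ agrees with $d$ on $\mathcal S$. Cofinality holds because a f.g. submodule of a directed union lies in one of its members.

Write $M^\flat=M/Z(M)$. A projective submodule of $M$ embeds in $M^\flat$, and a projective submodule of $M^\flat$ lifts to an isomorphic submodule of $M$. Hence $\dim M=\dim M^\flat$.

Let $M$ be f.g. and $K\le M$. By Lemma 1, $M\cong\overline K\oplus M/\overline K$, so
$$M^\flat\cong(\overline K)^\flat\oplus(M/K)^\flat .$$
These three modules are f.g. projective. The module $K^\flat$ embeds in $(\overline K)^\flat$, and the cokernel is a quotient of the singular module $\overline K/K$. So this embedding is essential, and Lemma 5 gives
$$\dim K=\dim\overline K,\qquad \dim M=\dim K+\dim M/K.$$
This proves continuity, and additivity when $M$ is f.g. Taking $K=0$ gives the last sentence of the theorem.

For arbitrary $K\le M$, let $M_i$ run over the f.g. submodules of $M$. We have just shown that
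$$\dim M_i=\dim(K\cap M_i)+\dim\big((M_i+K)/K\big).$$
The supremum of a sum of two increasing nets is the sum of their suprema. So cofinality gives $\dim M=\dim K+\dim M/K$.

**Uniqueness in (II).** Additivity and continuity force the value $d(M/\operatorname{cl}(0))$ on a f.g. module $M$. Cofinality then determines all other values. ∎

## 6. The relation with algebraic equivalence

The proof is now complete. This section shows that $d$ classifies idempotents up to $\overset{a}{\sim}$, and that it is the function constructed in [V2].

Recall that $e\overset{a}{\sim}f$ means $e=uv$ and $f=vu$ for some $u,v$. We write $e\overset{a}{\preceq}f$ if $e\overset{a}{\sim}f'$ for an idempotent $f'=ff'f$.

Let $Q$ be the maximal right ring of quotients of $R$. We use the standard fact that $Q_R$ is an injective hull of $R_R$ when $R$ is right nonsingular [G1, Chapter 2]. Thus $Q^n\in\mathcal S$. An $R$-linear endomorphism of $Q^n$ is determined by its restriction to $R^n$, so $\operatorname{End}_R(Q^n)=M_n(Q)$.

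For an idempotent $e\in M_n(Q)$, put $\Delta(e)=d(eQ^n)$. By Lemma 5, $\Delta$ is additive on orthogonal idempotents, $\Delta(1)=n$, and $\Delta(ce)=c\,\Delta(e)$. If $e\in M_n(R)$, then $eR^n\le_eeQ^n$, so $\dim(eR^n)=\Delta(e)$.

**Proposition 8.** *For idempotents $e,f\in M_n(Q)$,*
$$e\overset{a}{\sim}f\iff\Delta(e)=\Delta(f),\qquad e\overset{a}{\preceq}f\iff\Delta(e)\le\Delta(f).$$
*If $eQ^n$ is the least summand containing a directed family of summands $e_iQ^n$, then $\Delta(e)=\sup_i\Delta(e_i)$.*

*Proof.* Put $A=eQ^n$ and $B=fQ^n$. The two relations say, respectively, that $A$ is isomorphic to $B$ or to a summand of $B$. So the forward implications follow from Lemma 5.

For the converses, take $A_0,A',B_0,B'$ as in the proof of Lemma 4. Then $d(A)-d(B)=d(A')-d(B')$, where $d(A')$ vanishes on $c$ and $d(B')$ vanishes on $1-c$. If $d(A)\le d(B)$, then $d(A')=0$, so $A'=0$ and $A_0\le_eA$. Since $A$ and $B$ are injective, $A_0\cong B_0$ extends to a split embedding $A\to B$. If $d(A)=d(B)$, then also $B'=0$, and this embedding is onto.

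Finally, an injective hull of $\bigcup_ie_iQ^n$ inside $eQ^n$ is a summand, so it equals $eQ^n$. The union is therefore essential in $eQ^n$, and Lemma 7(b) gives the last claim. ∎

Now suppose that $R$ has a positive definite involution. The dimension in [V2] takes values in functions on the Stone space of the central projections of $Q$. These projections are exactly the elements of $\mathbb B$, for the following reasons.

- Let $c\in\mathbb B$. The $R$-linear map $q\mapsto cq-qc$ vanishes on $R$, hence on $Q$, so $c$ is central in $Q$. The element $z=c(1-c^*)$ satisfies $z^*z=0$, so $c=cc^*$ is self-adjoint.
- Let $e$ be a central idempotent of $Q$. Then $R/(eQ\cap R)$ is nonsingular, so $eQ\cap R=fR$ for an idempotent $f\in R$. The summand $fQ$ is essential in $eQ$, so $fQ=eQ$. Hence $e=fe=ef=f\in R$.

The dimension of [V2] therefore has values in $C_+(X)$. It satisfies (L0) by its normalization, as well as (L1) and (L2). By uniqueness, it equals ours.

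**Remark.** The left-hand hypothesis on $R$ was used only in Lemma 2, and it cannot be omitted. The endomorphism ring of an infinite-dimensional right vector space is regular and right self-injective, hence right strongly semihereditary. It satisfies $R\cong R^2$, which is incompatible with (L0) and (L1).
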